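# Versality and rational points on twists: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duncan and Reichstein characterized four notions of versality for an action of a linear algebraic group on a variety $X$ in terms of the twists of $X$. We give a short proof of their theorem over an arbitrary field. The main point is that every open subset of a twist determines an invariant open subset of $X$, which detects exactly which twisted maps meet it. This observation replaces the five auxiliary results behind the hardest part of the original proof. The argument does not require the group to be smooth. It also determines the closure of the rational points on the generic twist.

## 1. Introduction

Let $k$ be a field and $G$ an affine group scheme of finite type over $k$. A *variety* is a reduced quasiprojective $k$-scheme. Unmarked products are over $k$, representations are finite-dimensional, and torsors are fppf torsors. We write all actions on the left, and $G$ acts trivially on $\mathbb A^m$.

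A *twisting pair* $(T,K)$ consists of an infinite field $K\supset k$ and a $G$-torsor $T\to\operatorname{Spec}K$. The *twist* of a $G$-variety $X$ is the $K$-scheme ${}^TX=(T\times X)/G$. An irreducible $G$-variety $X$ is

- *weakly versal* if for every twisting pair there is an equivariant $k$-morphism $T\to X$;
- *versal* if every invariant dense open subset of $X$ is weakly versal;
- *very versal* if there is a dominant equivariant rational map from a representation to $X$;
- *stably birationally linear* if $X\times W$ is equivariantly birational to $W'$ for some representations $W$ and $W'$.

**Theorem 1.** *An irreducible $G$-variety $X$ is*

(a) *weakly versal if and only if ${}^TX(K)\neq\emptyset$ for every twisting pair $(T,K)$;*

(b) *versal if and only if ${}^TX(K)$ is dense in ${}^TX$ for every twisting pair;*

(c) *very versal if and only if ${}^TX$ is $K$-unirational for every twisting pair;*

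(d) *stably birationally linear if and only if ${}^TX$ is stably $K$-rational for every twisting pair.*

### Previous work

For smooth $G$, this is the main theorem of Duncan and Reichstein [DR, Theorem 1.1]. I know of no other proof of the whole theorem. Later work extends parts of it.

- Gómez-Gonzáles, Sutherland and Wolfson [GSW, Theorem 1.3] extend (a) and (b), for generically free actions, to points over certain algebraic extensions of $K$. Their version of (b) assumes that $G$ is smooth.
- Kresch and Tschinkel [KT, §§2–3] treat finite groups over algebraically closed fields of characteristic zero. They quote the theorem and show that the conditions on twists can be tested on a single versal torsor. They also restate weak versality and versality in terms of rational maps from projectivized representations.
- Hassett and Tschinkel [HT, Proposition 2.1] extend (d) to stable birationality of two $G$-varieties, using [DR, Lemma 5.1].

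The delicate implication is "only if" in (b). Versality immediately gives rational points in twists of invariant open sets. However, a nonempty open subset of ${}^TX$ need not contain a nonempty twist of this kind, and the implication fails if one fixes the torsor [DR, Example 4.2].

Duncan and Reichstein therefore pass to a splitting field $L$ of $T$. There they study closed subsets of $X_L$ that need not be invariant or defined over $k$. This takes five auxiliary results:

1. versal varieties are geometrically irreducible (Proposition 2.5);
2. twisting is compatible with evaluation at a point of $T(L)$ (Corollary 3.3);
3. equivariant maps can be chosen not to land in a given proper closed subset of $X_L$ (Lemma 4.4);
4. density of a set of rational points is unaffected by field extension (Corollary 4.5);
5. density on ${}^TX$ can be tested by evaluation in $X_L$ (Lemma 4.6).

### What is new

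We use the two maps
$$X\xleftarrow{\ p\ }T\times X\xrightarrow{\ q\ }{}^TX,$$
the projection and the quotient map. For any open $\Omega\subset{}^TX$, the set $p(q^{-1}\Omega)$ is open, invariant and defined over $k$, so versality applies to it directly.

The resulting Lemma 2 replaces all five results above. Its proof takes a few lines, and so does the deduction of (b). No splitting field, point of $T$, or geometric irreducibility is needed. The same lemma supplies the density assertions in the forward implications of (c) and (d).

There are three smaller simplifications. Part (a) is read off from one isomorphism, in place of the adjunction [DR, Proposition 3.2]. The converses of (c) and (d) come from the same isomorphism, without the successive spreading-out steps of [DR, Lemma 5.1]. Finally, we do not need the existence of generic quotients for generically free actions, which [DR] takes from [BF, Theorem 4.7].

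The proof also gives more than the original statement. It covers non-smooth groups, and it yields a common refinement of (a) and (b), Theorem 5 below.

We keep two ideas from [DR]: constructing rational points by passing through a representation, and using its generic torsor for the converses. Openness of projections also occurs there, in the field-of-definition step of Lemma 4.4. The torsor in Lemma 3 is classical [GMS, Part I, 5.3]. For the easy half of (b), compare [FF, Proposition 1.12]. No result of [DR] is assumed.

## 2. Standard facts

The descent theory used below is in [SGA1, Exposé VIII].

**Twists.** A $G$-torsor $P\to Y$ is open and surjective, and every invariant morphism out of $P$ factors uniquely through $Y$. By definition, ${}^TX$ is the base of a $G$-torsor $q\colon T\times X\to{}^TX$ for the diagonal action. It exists because $X$ is quasiprojective [Fl, Proposition 2.12].

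An equivariant morphism $f\colon Y\to X$ therefore induces ${}^Tf\colon{}^TY\to{}^TX$, with ${}^Tf\circ q=q\circ(1\times f)$. An invariant open set $U\subset X$ gives the open set ${}^TU=q(T\times U)$ of ${}^TX$.

Every morphism of $G$-torsors over a common base is an isomorphism. Over the base ${}^TX$, this gives an equivariant isomorphism of $T$-schemes
$$(\mathrm{pr}_T,q)\colon\ T\times X\ \xrightarrow{\ \sim\ }\ T\times_K{}^TX, \tag{1}$$
where $G$ acts trivially on ${}^TX$.

**Hilbert 90.** Let $W$ be a representation of dimension $r$. The equivariant vector bundle $T\times W\to T$ descends to $\operatorname{Spec}K$, where it has a basis. So $T\times W\cong T\times\mathbb A^r$, equivariantly over $T$. Multiplying by $X$ and taking quotients gives
$${}^T(X\times W)\cong{}^TX\times_K\mathbb A^r_K,\qquad\text{in particular}\qquad{}^TW\cong\mathbb A^r_K. \tag{2}$$

**Projections are open.** For any two schemes $Z$ and $X$ over a field, the projection from their product to $X$ is open [EGA, 2.4.9]. No finiteness hypothesis is needed.

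**Equivariant rational maps.** Let $X$ and $Y$ be irreducible $G$-varieties. A rational map $f\colon Y\dashrightarrow X$, defined on a nonempty open set $D$, is *equivariant* if $f(gy)=gf(y)$ whenever $y$ and $gy$ lie in $D$. Here points take values in arbitrary $k$-schemes. We call a morphism of integral schemes, of finite type or not, *birational* if it is dominant and induces an isomorphism of function fields. We use two routine properties.

**(R1)** *One may take $D$ invariant. If $f$ is birational, one may also take $f|_D$ to be an open immersion.*

Indeed, $(g,y)\mapsto gf(y)$ descends along the fppf cover $G\times D\to GD$. This extends $f$ equivariantly to the invariant open set $GD$. If $f$ is birational, the extension is an isomorphism over some nonempty open $O\subset X$. By equivariance and descent along $G\times O\to GO$, it is an isomorphism over $GO$.

**(R2)** *Let $Z$ be an integral $k$-scheme with a $G$-action. If $j\colon Z\to Y$ and $h\colon Z\to X$ are equivariant morphisms and $j$ is birational, then the rational map $f=hj^{-1}$ is equivariant.*

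Here $f$ is given by $\operatorname{Spec}k(Y)=\operatorname{Spec}k(Z)\to X$. The identity $f(gy)=gf(y)$ holds after pullback along $1\times j\colon G\times Z\to G\times Y$. Pullback of functions along $j$ is injective, and it remains so after tensoring with $k[G]$. Since $X$ is separated, the identity holds.

## 3. Two lemmas

Let $(T,K)$ be a twisting pair and $X$ a $G$-variety. Define the *shadow* of an open set $\Omega\subset{}^TX$ to be
$$\Omega^\flat=p(q^{-1}\Omega)\subset X.$$

**Lemma 2.** *The shadow $\Omega^\flat$ is open and invariant, and it is nonempty if $\Omega$ is. For every equivariant morphism $f\colon Y\to X$ of $G$-varieties,*
$$\text{the image of }{}^Tf\text{ meets }\Omega\iff\text{the image of }f\text{ meets }\Omega^\flat .$$
*In particular, if $f$ is dominant, then so is ${}^Tf$.*

*Proof.* The first sentence holds because $q$ is invariant and surjective, while $p$ is equivariant and open. The map $1\times f$ is the base change of $f$ along $p$, so its image is $p^{-1}f(Y)$. Hence the image of ${}^Tf$ is $q(p^{-1}f(Y))$. Both sides of the equivalence now say that $p^{-1}f(Y)$ meets $q^{-1}\Omega$. ∎

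The second lemma recalls the generic torsor.

**Lemma 3.** *There are a representation $V$, a twisting pair $(S,F)$ and an equivariant morphism $S\to V$ with the following property. For every irreducible variety $X$, the scheme $S\times X$ is integral and $S\times X\to V\times X$ is birational. In particular, $S\to V$ is birational.*

*Proof.* Embed $G$ as a closed subgroup of $\mathrm{GL}_n$ with $n^2>\dim G$. The coset space $B=G\backslash\mathrm{GL}_n$ exists, and $\mathrm{GL}_n\to B$ is a $G$-torsor [Mi, Corollary 4.10 and Theorem 7.18]. Since $B$ is integral of positive dimension, the field $F=k(B)$ is infinite. Let $S\to\operatorname{Spec}F$ be the generic fibre of this torsor. Let $V\supset\mathrm{GL}_n$ be the space of $n\times n$ matrices, with $G$ acting by left multiplication.

A nonempty affine open $\operatorname{Spec}C\subset B$ has affine preimage $\operatorname{Spec}A\subset V$, and $S$ is obtained from it by inverting the nonzero elements of $C\subset A$. Now let $\operatorname{Spec}R\subset X$ be a nonempty affine open. The ring $A\otimes_kR$ is a domain, because $V\times X$ is an affine space over $X$. Inverting the same elements gives $S\times\operatorname{Spec}R$ and does not change the fraction field. These open sets cover $S\times X$ and meet pairwise, which proves the claim. ∎

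Fix $V$ and $(S,F)$ from now on.

## 4. Proof of Theorem 1

### Part (a)

Compare the equivariant sections over $T$ of the two sides of (1). On the left they are the equivariant $k$-morphisms $T\to X$. On the right they are the invariant $K$-morphisms $T\to{}^TX$, that is, the $K$-points of ${}^TX$. This bijection, valid for each twisting pair, proves (a).

### Part (b)

**Proposition 4.** *Let $(T,K)$ be a twisting pair and $\Omega\subset{}^TX$ an open set. If there is an equivariant morphism $S\to\Omega^\flat$, then $\Omega$ has a $K$-point.*

*Proof.* Since $S\to V$ is birational, (R2) and (R1) give a nonempty invariant open $D\subset V$ and an equivariant morphism $f\colon D\to X$ with image in $\Omega^\flat$. By Lemma 2, the set $({}^Tf)^{-1}(\Omega)$ is nonempty. It is open in ${}^TD$, hence in ${}^TV$, which is an affine space by (2). As $K$ is infinite, it contains a $K$-point. The image of that point lies in $\Omega$. ∎

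Suppose that $X$ is versal, and let $\Omega\subset{}^TX$ be nonempty and open. Its shadow is a nonempty invariant open subset of the irreducible variety $X$, so it is weakly versal. It therefore receives an equivariant morphism from $S$, and $\Omega(K)\ne\emptyset$ by Proposition 4. Thus $K$-points are dense in ${}^TX$.

Conversely, suppose that rational points are dense in every twist. Let $U\subset X$ be an invariant dense open set. Each ${}^TU$ is a nonempty open subset of ${}^TX$, so it has a $K$-point. By (a), $U$ is weakly versal.

### Parts (c) and (d): "only if"

Suppose that $X$ is very versal. By (R1), there is a dominant equivariant morphism $f\colon D\to X$, where $D$ is a nonempty invariant open subset of a representation $W$. By (2), ${}^TD$ is a nonempty open subset of an affine space over $K$. By Lemma 2, it dominates ${}^TX$, so ${}^TX$ is unirational. (It is also integral, since the inclusion $k(X)\subset k(W)$ makes $X$ geometrically integral.)

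Suppose that $X$ is stably birationally linear. By (R1), some $G$-variety $D$ is an invariant dense open subset of both $X\times W$ and $W'$, for representations $W$ and $W'$. By Lemma 2 and (2), ${}^TD$ is a dense open subset of both ${}^TX\times_K\mathbb A_K^{\dim W}$ and $\mathbb A_K^{\dim W'}$. So ${}^TX$ is stably rational.

### Parts (c) and (d): "if"

Suppose that ${}^SX$ is unirational. Choose a dominant $F$-morphism $\varphi\colon E\to{}^SX$, with $E\subset\mathbb A^m_F$ nonempty and open. Then $Z=S\times_FE$ is a nonempty invariant open subset of $S\times_F\mathbb A^m_F=S\times\mathbb A^m$. We have equivariant morphisms
$$V\times\mathbb A^m\ \longleftarrow\ Z\ \xrightarrow{\ 1\times\varphi\ }\ S\times_F{}^SX\ \overset{(1)}{\cong}\ S\times X\ \longrightarrow\ V\times X. \tag{3}$$
By Lemma 3, all these schemes are integral and the two outer arrows are birational. The image of $1\times\varphi$ is the preimage of the dense set $\varphi(E)$ under an open projection, so it is dense. By (R2), diagram (3) defines a dominant equivariant rational map
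$$\Phi\colon V\times\mathbb A^m\dashrightarrow V\times X.$$
Composing with the projection to $X$ shows that $X$ is very versal. This proves (c).

If ${}^SX$ is rational, choose $\varphi$ to be an open immersion. Then $1\times\varphi$ is also an open immersion, so $\Phi$ is birational.

If ${}^SX$ is only stably rational, then ${}^S(X\times\mathbb A^r)$ is rational for some $r$, by (2). The preceding paragraph, applied to $X\times\mathbb A^r$, shows that $X\times(\mathbb A^r\times V)$ is equivariantly birational to a representation $V\times\mathbb A^m$. This proves (d) and completes the proof of Theorem 1. ∎

## 5. A refinement

Proposition 4 does not assume that $X$ is versal. It therefore gives information about the rational points on twists of an arbitrary action.

**Theorem 5.** *Let $X$ be an irreducible $G$-variety, and let $N\subset X$ be the union of all invariant open subsets that are not weakly versal. For every twisting pair $(T,K)$,*
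$$\overline{{}^TX(K)}\ \supset\ {}^TX\setminus{}^TN,$$
*and equality holds for $(T,K)=(S,F)$.*

*Proof.* Let $\Omega$ be the complement of $\overline{{}^TX(K)}$. It has no $K$-point, so $\Omega^\flat$ is not weakly versal by Proposition 4. Hence $\Omega^\flat\subset N$. This means that $q^{-1}\Omega\subset T\times N$, so $\Omega\subset{}^TN$, which proves the inclusion.

For equality, we must show that ${}^SN$ has no $F$-point. Let $U\subset X$ be an invariant open set with ${}^SU(F)\neq\emptyset$. The bijection in the proof of (a) gives an equivariant morphism $S\to U$. For every twisting pair, the shadow of ${}^TU$ is $U$, so Proposition 4 gives ${}^TU(K)\neq\emptyset$. Thus $U$ is weakly versal. Since ${}^SN$ is the union of the sets ${}^SU$ with $U$ not weakly versal, it has no $F$-point. ∎

In particular, the closure of the rational points on the generic twist is always the twist of an invariant closed subset of $X$, namely $X\setminus N$. This subset is nonempty exactly when $X$ is weakly versal, and it equals $X$ exactly when $X$ is versal.

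## References

[BF] G. Berhuy and G. Favi, *Essential dimension: a functorial point of view (after A. Merkurjev)*, Doc. Math. 8 (2003), 279–330.

[DR] A. Duncan and Z. Reichstein, *Versality of algebraic group actions and rational points on twisted varieties*, J. Algebraic Geom. 24 (2015), 499–530; arXiv:1109.6093.

[EGA] A. Grothendieck, *Éléments de géométrie algébrique IV, seconde partie*, Publ. Math. IHÉS 24 (1965).

[FF] G. Favi and M. Florence, *Tori and essential dimension*, J. Algebra 319 (2008), 3885–3900.

[Fl] M. Florence, *On the essential dimension of cyclic $p$-groups*, Invent. Math. 171 (2008), 175–189.

[GMS] S. Garibaldi, A. Merkurjev and J.-P. Serre, *Cohomological Invariants in Galois Cohomology*, University Lecture Series 28, Amer. Math. Soc., 2003.

[GSW] C. Gómez-Gonzáles, A. J. Sutherland and J. Wolfson, *Generalized versality, special points, and resolvent degree for the sporadic groups*, arXiv:2310.09375.

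[HT] B. Hassett and Yu. Tschinkel, *Witt rings, Pfister forms, and equivariant birational geometry*, arXiv:2608.17821.

[KT] A. Kresch and Yu. Tschinkel, *Linearizability notions in equivariant birational geometry*, arXiv:2606.10965.

[Mi] J. S. Milne, *Algebraic Groups*, Cambridge University Press, 2017.

[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971.
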